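\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ncs}{$k$-Steiner-2NCS}
\newcommand{\ecs}{$k$-Steiner-2ECS}
\newcommand{\fst}{$k$-FST}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\mathbf{M}}

\title{\Large\textbf{Deterministic algorithms for 2-connected network design\\ with few terminals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

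\begin{abstract}
An instance of the \ncs{} problem is an undirected $n$-node graph with non-negative edge costs and $k$ terminals. The task is to find a cheapest two-node connected subgraph containing all the terminals. Bansal, Cheriyan, Grout, and Ibrahimpur gave a randomized algorithm with running time $n^{O(k)}$ for unit costs, and a randomized approximation scheme for general costs.

We give two deterministic algorithms. The first is fixed-parameter tractable: it solves the unweighted problem in time $k^{O(k)}n^{O(1)}$, and it gives a $(1+\varepsilon)$-approximation for general costs in time $k^{O(k)}(n/\varepsilon)^{O(1)}$. The second solves the weighted problem exactly in time $n^{O(k)}$.

Both results carry over to two-edge connectivity. The second also carries over to flexible Steiner trees. The first does not, unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
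\section{Introduction}

How fast can the \ncs{} problem be solved without randomness? We are given an undirected graph $G=(V,E)$ on $n$ nodes, non-negative edge costs $c$, and a set $T$ of $k$ terminals. We seek a two-node connected subgraph of minimum cost that contains $T$. The \ecs{} problem asks for a two-edge connected subgraph instead. In the more general $k$-Flexible Steiner Tree problem (\fst), each edge is declared safe or unsafe, and we seek a cheapest connected subgraph that contains $T$ and has no unsafe bridge.

Feldmann, Mukherjee, and van Leeuwen \cite{FML22} solved the first two problems in time $s^{O(s)}n^{O(1)}$, where $s$ is the number of edges of the solution, and left open the case of a constant number of terminals. Bansal, Cheriyan, Grout, and Ibrahimpur \cite{BCGI22} gave randomized $n^{O(k)}$-time algorithms for the unweighted versions of all three problems, and randomized $(1+\varepsilon)$-approximations in time $(n/\varepsilon)^{O(k)}$ for the weighted versions. They guess the nodes of degree at least three and find each ear with the randomized algorithm of Bj\"orklund, Husfeldt, and Taslaman \cite{BHT12} for a shortest cycle through specified nodes. Very recently, Zhao and Xiao \cite{ZX26} gave a deterministic algorithm for $k$ disjoint paths of minimum total length. Combined with the same guessing, it solves the weighted problems exactly in time $n^{2^{O(k^2)}}$. We know of no faster deterministic algorithm in the literature, even for unit costs.

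We prove the following. All our algorithms are deterministic, and we suppress factors polynomial in the bit length of the input.
\begin{itemize}
\item With integer costs at most $U$, \ncs{} can be solved in time $k^{O(k)}(n+U)^{O(1)}$ (Theorem~\ref{thm:fpt}). With arbitrary costs, a $(1+\varepsilon)$-approximation can be found in time $k^{O(k)}(n/\varepsilon)^{O(1)}$ (Corollary~\ref{cor:fptas}). This removes from the main theorem of \cite{BCGI22} both the randomness and the dependence of the exponent on $k$.
\item With arbitrary rational costs, \ncs{} can be solved exactly in time $n^{O(k)}$ (Theorem~\ref{thm:exact}).
\item All these bounds hold for \ecs{}, and the $n^{O(k)}$ bound holds for \fst{} (Corollaries~\ref{cor:ecs} and~\ref{cor:fst}). Unweighted \fst{} is W[1]-hard with parameter $k$ (Proposition~\ref{prop:hard}).
\end{itemize}
The results for \ncs{} allow costs on the nodes as well. We do not obtain a single exact algorithm that is both fixed-parameter tractable and polynomial in the bit length of the costs; we leave this open. We also do not derandomize \cite{BHT12}. Our subroutines need the path or cycle they are looking for to be optimal in a larger class of subgraphs, and this is what we gain from working with 2-connectivity.

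The first algorithm uses a power series in which all terms with a harmful cut-node cancel, while every path has coefficient $+1$. The series is an entry of an inverse matrix whose diagonal is normalized to one. Such normalizations are familiar from Gaussian graphical models and from diagram expansions in statistical physics (see, e.g., \cite{Diag25}). Koana and Kumabe \cite{KK26} recently cancelled cut-nodes by a different identity, in their algorithm for 2-connectivity augmentation. We combine the series with an ear decomposition of logarithmic depth, in the spirit of Kao's cycle separators \cite{Kao88}, and with pruning by linear algebra, as in Raz and Shpilka \cite{RS05}.

The second algorithm takes from Zhao and Xiao \cite{ZX26} the notion of a contact and the separation of paths by Voronoi regions. What we add is a proof that, in our setting, $O(k)$ marked nodes split the solution into independent single paths and pairs of paths.

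%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelims}

We write $\Gamma(v)$ for the set of neighbours of a node $v$, and $P[a,b]$ for the part of a path or oriented cycle $P$ from $a$ to $b$. Both nodes and edges may have costs. For a subgraph $H$, $c(H)$ is the total cost of its nodes and edges, and $\opt$ is the optimal cost. We assume $k\ge2$; for $k=1$, one can try every second terminal.

For \ncs{} we normalize the instance. We keep one cheapest edge of each parallel class and then subdivide every edge. So \emph{$G$ is simple and no two terminals are adjacent}. Given integer costs, we multiply them by $|V|+|E|+1$ and add $1$ to the cost of every node and every edge. So \emph{all costs are positive integers}. An optimal solution for the new costs is optimal for the old ones. These conventions hold until Section~\ref{sec:fst}.

\subsection{2EC, 2NC and links}

A graph is \emph{2NC} if it is connected, has at least three nodes, and has no cut-node. It is \emph{2EC} if it is connected, has at least two nodes, and has no bridge. It is \emph{nonseparable} if it is 2NC or a single edge. Since the terminals are non-adjacent, a nonseparable subgraph containing $T$ is 2NC.

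For distinct nodes $u,v$, a \emph{$u,v$-link} is a connected graph $J$ containing $u$ and $v$ such that, for every node $z$, every component of $J-z$ contains $u$ or $v$. Examples are a $u,v$-path and a cycle through $u$ and $v$.

\begin{lemma}\label{lem:link}
If $S$ is nonseparable, $u,v\in V(S)$, and $J$ is a $u,v$-link, then $S\cup J$ is nonseparable.
\end{lemma}
\begin{proof}
For each node $z$, the graph $S-z$ is connected and meets every component of $J-z$.
\end{proof}

We also call a multiset $F$ of edges a $u,v$-link if its underlying graph $J$ is one. Define
\[
\ell(ab)=2c(ab)+c(a)+c(b),\qquad w(F)=\ell(F)-c(u)-c(v),
\]
where $\ell(F)$ and the degrees $\deg_F$ count multiplicities. Every node of $J$ other than $u,v$ has degree at least two. Hence
\begin{equation}\label{eq:weight}
w(F)\ \ge\ 2\bigl(c(J)-c(u)-c(v)\bigr),\quad\text{with equality if and only if $F$ is a $u,v$-path.}
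\end{equation}
Here and below, a path has no repeated node or edge. Note also that $w(F)\ge 2|F|$.

\subsection{Ear decompositions}

An \emph{ear} of a subgraph $S$ is a path with two distinct ends in $S$, and with no edge and no internal node in $S$. Let $S$ be a nonseparable subgraph of a 2NC graph $H$. Every edge of $E(H)\setminus E(S)$ with an end in $S$ is the first edge of an ear of $S$ in $H$. Consequently, $H$ can be built from $S$ by adding ears one at a time.

\subsection{Algorithms for basic computations}

We use standard algorithms for shortest paths and min-cost flows. Our algebraic computations take place in the ring
\[
\cR=\Q[\tau]/(\tau^B),\qquad B=4c(G)+1 .
\]
For $f\in\cR$, let $\ord f$ be the least exponent with a nonzero coefficient, with $\ord 0=\infty$.

\begin{lemma}\label{lem:module}
Let $\cM$ be a submodule of $\cR^d$. The $\Q$-vector space $\cM/\tau\cM$ has dimension at most $d$, and a subset of $\cM$ generates $\cM$ if its image spans $\cM/\tau\cM$. In particular, Gaussian elimination over $\Q$ reduces any finite generating set to a generating subset of size at most $d$.
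\end{lemma}
\begin{proof}
The dimension equals that of the kernel of multiplication by $\tau$ on $\cM$, and this kernel lies in $\tau^{B-1}\Q^d$. If a submodule $\cM'$ satisfies $\cM=\cM'+\tau\cM$, then iterating gives $\cM=\cM'+\tau^B\cM=\cM'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Generating functions for Steiner paths}\label{sec:series}

We define two series that take the place of the algorithm of \cite{BHT12}. In the first, paths have positive coefficients. The second has mixed signs, but has low rank as a function of the two ends.

Take a variable $x_e$ for each edge $e$, and write $x^F$ for the monomial of a multiset $F$. Define $W_{uv}\in\mathbb Z[[x]]$, for $u,v\in V$, by
\begin{equation}\label{eq:W}
W_{uv}=\delta_{uv}+\sum_{b\in\Gamma(u)}x_{ub}\,\bigl(W_{bv}-W_{bu}W_{uv}\bigr),
\end{equation}
where $\delta$ is the Kronecker delta. These equations determine the terms of each degree from those of lower degree, so they have a unique solution. By induction on the degree, $W_{uu}=1$, and $W_{uv}=0$ if $u$ and $v$ lie in different components. Setting variables to zero gives the series of the corresponding subgraph.

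Number the nodes by a bijection $\nu:V\to\{1,\dots,n\}$. For a node $t$, define
\begin{equation}\label{eq:Z}
Z^t_{uv}=\sum_{b\in\Gamma(t)}\nu(b)\,x_{tb}\,\bigl(W_{ut}W_{vb}-W_{ub}W_{vt}\bigr).
\end{equation}
We write $W_{uv}[F]$ and $Z^t_{uv}[F]$ for the coefficients of $x^F$.

\begin{lemma}\label{lem:series}
Let $u\ne v$.
\begin{enumerate}
\item[(i)] If $W_{uv}[F]\ne0$ or $Z^t_{uv}[F]\ne0$, then $F$ is a $u,v$-link.
\item[(ii)] If $P$ is a $u,v$-path, then $W_{uv}[P]=1$. If also $t\in V(P)$, then $Z^t_{uv}[P]\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $G=G_1\cup G_2$, where $G_1$ and $G_2$ share exactly one node $z$. We claim that $W$ agrees on each $G_i$ with the series of $G_i$, and that
\begin{equation}\label{eq:glue}
W_{aa'}=W_{az}W_{za'}\quad\text{whenever one of $a,a'$ is in $G_1$ and the other is in $G_2$.}
\end{equation}
By uniqueness, it suffices to check that the series so defined satisfy \eqref{eq:W} for every pair $(a,a')$. Up to symmetry there are three cases.
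If $a\in V(G_1)-z$ and $a'\in V(G_1)$, the equation is the one for $G_1$.
If $a\in V(G_1)-z$ and $a'\in V(G_2)-z$, it is the equation for $(a,z)$ in $G_1$, multiplied by $W_{za'}$.
If $a=z$ and $a'\in V(G_1)$, it is the equation for $G_1$, because $W_{ba'}-W_{bz}W_{za'}=0$ for each neighbour $b$ of $z$ in $G_2$.

(i) Delete all edges outside $F$. Then $u$ and $v$ lie in one component, since otherwise both series vanish. Fix a node $z$, and let $D$ be the node set of those components of $G-z$ that contain neither $u$ nor $v$. Apply the claim with $G_1=G-D$ and $G_2=G[D\cup\{z\}]$. Then $W_{uv}$ involves only edges of $G_1$. The same is true of each term of \eqref{eq:Z} with $tb\in E(G_1)$, and the terms with $tb\in E(G_2)$ vanish by \eqref{eq:glue}. So no edge of $F$ meets $D$. As this holds for every $z$, $F$ is a link.

(ii) By (i), each monomial of $x_{ub}W_{bu}W_{uv}$ has degree at least two at $u$. So $W_{uv}[P]=W_{bv}[P-ub]$, where $b$ is the second node of $P$, and induction gives $W_{uv}[P]=1$. Again by (i), the coefficient of $x^P$ in $x_{tb}W_{ut}W_{vb}$ is $1$ if $b$ is the successor of $t$ on $P$, and is $0$ otherwise. The same holds for $x_{tb}W_{ub}W_{vt}$ and the predecessor. Hence $Z^t_{uv}[P]$ is the number of the successor minus the number of the predecessor, where a missing node counts as $0$. This is nonzero.
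\end{proof}

Let $L$ be a set of labels, let $f=(f_\mu)_{\mu\in L}$ be functions $V\to\cR$, and let $\chi\in\Q^E$. For $u\ne v$, put
\begin{gather*}
f(F)=\prod_{\mu\in L}\ \sum_{a\in V}\deg_F(a)f_\mu(a),\\
\cW_{uv}(f)=\sum_F W_{uv}[F]\,\tau^{2w(F)}f(F),\qquad
\cZ^t_{uv}(\chi,f)=\sum_F Z^t_{uv}[F]\,\chi^F\tau^{w(F)}f(F).
\end{gather*}
The sums range over $u,v$-links and are finite in $\cR$. Put $\cZ^t_{uu}=0$.

\begin{lemma}\label{lem:eval}
With $2^{O(|L|)}(n+B)^{O(1)}$ arithmetic operations, we can compute $\cW_{uv}(f)$. Within the same bound, we can write $(u,v)\mapsto\cZ^t_{uv}(\chi,f)$ as a sum of $2^{|L|+1}$ terms, each a function of $u$ times a function of $v$ with values in $\cR$.
\end{lemma}
\begin{proof}
Adjoin commuting symbols $\theta_\mu$ with $\theta_\mu^2=0$, and let $g_a=\prod_\mu(1+\theta_\mu f_\mu(a))$. The coefficient of $\prod_\mu\theta_\mu$ in $\prod_a g_a^{\deg_F(a)}$ is $f(F)$. Substitute $x_{ab}=\chi_{ab}\tau^{\ell(ab)}g_ag_b$. Iterating \eqref{eq:W} $2B$ times gives all entries of $W$ modulo $\tau^{2B}$. Let
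\[
\alpha(u)=\tau^{c(t)-c(u)}W_{ut},\qquad
\beta(u)=\tau^{-c(t)-c(u)}\sum_{b\in\Gamma(t)}\nu(b)x_{tb}W_{ub}.
\]
Each incidence of an edge with a node $a$ contributes a factor $\tau^{c(a)}$. So, by Lemma~\ref{lem:series}(i), $\alpha$ and $\beta$ have no negative powers of $\tau$, and we know them modulo $\tau^B$. Now $\cZ^t_{uv}(\chi,f)$ is the coefficient of $\prod_\mu\theta_\mu$ in $\alpha(u)\beta(v)-\beta(u)\alpha(v)$. Distributing the symbols between the two factors gives $2^{|L|+1}$ terms.

For $\cW_{uv}(f)$, substitute $x_{ab}=\tau^{2\ell(ab)}g_ag_b$, divide $W_{uv}$ by $\tau^{2c(u)+2c(v)}$, and take the same coefficient.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{FPT algorithm for \ncs}\label{sec:fpt}

We first show that an optimal subgraph has an ear decomposition in which the ears depend on one another along a tree of logarithmic height. We then process this tree from the leaves up. At each ear, the series $W$ is used to find a few good evaluation points for the series $Z$.

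The first lemma is a Steiner version of a familiar property of minimally 2-connected graphs.

\begin{lemma}\label{lem:terminal}
Let $H$ be an optimal solution and $S$ a nonseparable subgraph of $H$. Every ear of $S$ in $H$ has a terminal as an internal node.
\end{lemma}
\begin{proof}
Choose a counterexample $(S,P)$ in which the ear $P$ has the fewest edges. Suppose that an internal node $a$ of $P$ has degree at least three in $H$. Then some ear $R$ of $S\cup P$ goes from $a$ to a node $b$. Let $P''$ be $P[a,b]$ if $b$ lies on $P$, and otherwise the part of $P$ from $a$ to one of its ends. Replacing $P''$ by $R$ turns $P$ into another ear $P'$ of $S$, and $(S\cup P',P'')$ is a smaller counterexample.

So all internal nodes of $P$ have degree two. Build $H$ from $S\cup P$ by adding ears. None of them ends at an internal node of $P$, so we can omit $P$. This gives a cheaper solution, a contradiction.
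\end{proof}

\begin{lemma}\label{lem:balance}
Let $S$ be a nonseparable subgraph of a 2NC graph $H$, and let $K$ be a component of $H-V(S)$. Some ear $P$ of $S$ passes through $K$ in such a way that each component of $K-V(P)$ has at most half of the terminals of $K$.
\end{lemma}
\begin{proof}
Suppose that every ear $P$ through $K$ leaves a component $D$ with more than half of these terminals. Choose $P$ so that $D$ has the fewest nodes. In $H$, the set $D$ has at least two neighbours, all in $S\cup P$. We form a new ear $P'$ of $S$ that passes through $D$.

If $D$ has at least two neighbours on $P$, take two consecutive ones, and replace the part of $P$ between them by a path through $D$. If $D$ has exactly one neighbour $a$ on $P$, follow $P$ from its nearer end to $a$, and continue through $D$ to a neighbour in $S-V(P)$. If $D$ has no neighbour on $P$, join two of its neighbours in $S$ through $D$.

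In each case, $P'$ contains all the neighbours of $D$ in $K$. So every component of $K-V(P')$ is either properly contained in $D$ or disjoint from $D$. A component with more than half of the terminals must be of the first kind. This contradicts the choice of $P$.
\end{proof}

\begin{definition}[Scheme]
A scheme consists of a tree on $\{0,1,\dots,r\}$, with $r\le k$, root $0$, and height at most $1+\log_2k$, together with a host in the tree for each label. The labels are the terminals and two end labels $j^-,j^+$ for each $j\ge1$. The hosts of $j^-$ and $j^+$ must be proper ancestors of $j$, and each $j\ge1$ must host a terminal.
\end{definition}

There are $k^{O(k)}$ schemes. Let $L_j$ be the set of labels hosted by $j$. For $j\ge1$, fix a terminal $t_j\in L_j$.

\begin{definition}[Realization]
A realization of a scheme consists of a position $p(\mu)\in V$ for each label $\mu$, a single edge $F_0$, and a $p(j^-),p(j^+)$-link $F_j$ for each $j\ge1$. We require that $p(t)=t$ for $t\in T$, and that $F_j$ contains the nodes $p(L_j)$ for every $j\ge0$. The weight of the realization is $2c(F_0)+\sum_{j\ge1}w(F_j)$, where $c(F_0)$ includes the two ends of $F_0$.
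\end{definition}

The links of a realization may overlap in any way.

\begin{lemma}\label{lem:scheme}
The union of a realization is a feasible solution whose cost is at most half the weight. The minimum weight, over all schemes and realizations, is $2\,\opt$. In every realization of weight $2\,\opt$, every $F_j$ is a path.
\end{lemma}
\begin{proof}
Add the links to $F_0$ from the root down. By Lemma~\ref{lem:link}, the union is nonseparable, and it contains $T$. By \eqref{eq:weight}, the weight is at least twice the cost of the union, and it is strictly larger if some link is not a path.

It remains to find a realization of weight at most $2\,\opt$. Let $H$ be optimal and let $F_0$ be any edge of $H$. For each component $K$ of $H-V(F_0)$, create a child of the root, whose link is the ear $P$ given by Lemma~\ref{lem:balance}. Continue recursively with the components of $K-V(P)$, always taking for $S$ the union of the links of the ancestors. By Lemma~\ref{lem:terminal}, each ear contains a new terminal, so $r\le k$. The number of terminals in a component is positive and at least halves at each level, which gives the bound on the height. Host each label at the first link that contains its position. By \eqref{eq:weight}, the weight is twice the cost of a subgraph of $H$.
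\end{proof}

Now fix a scheme. For $j\ge1$, let $O_j$ be the set of those end labels of $j$ and of its descendants that are hosted by proper ancestors of $j$. For $p:O_j\to V$, let $m_j(p)$ be the least total weight of the links in the subtree of $j$, given $p$, over all valid choices of these links and of the positions of the labels they host. It is $\infty$ if there is no valid choice. Thus
\begin{equation}\label{eq:rec}
m_j(p)=\min_{q,F}\Bigl\{w(F)+\sum_{i\text{ child of }j}m_i(p,q)\Bigr\}.
\end{equation}
Here $q:L_j\to V$ fixes the terminals, $F$ is a $p(j^-),p(j^+)$-link containing $q(L_j)$, and $m_i$ is applied to the restriction of $(p,q)$ to $O_i$.

Call $p$ \emph{optimal} if it is the restriction of a realization of weight $2\,\opt$. In that case $2m_j(p)<B$. Moreover, any minimizer $(q,F)$ in \eqref{eq:rec}, together with minimizers for the children, can be substituted into that realization. So $F$ is a path, by Lemma~\ref{lem:scheme}, and the restriction of $(p,q)$ to each $O_i$ is optimal.

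A function $\Phi:V^{O_j}\to\cR$ is \emph{sound} if $\ord\Phi(p)\ge m_j(p)$ for all $p$. It is \emph{tight at $p$} if equality holds at $p$. We store such a function as a sum of \emph{terms}, each of the form $\prod_{\mu\in O_j}\phi_\mu(p(\mu))$ with $\phi_\mu:V\to\cR$. The next lemma is the main step. The number of functions it returns does not depend on $n$.

\begin{lemma}\label{lem:extend}
Suppose we are given a sound function $\Phi_i$ with $d_i$ terms for each child $i$ of $j$, and let $d=\prod_id_i$ (so $d=1$ for a leaf). A procedure \textsc{Extend} computes at most $d$ sound functions for $j$, each with at most $2^{|L_j|+1}d$ terms, with the following property. If $p$ is optimal and all the $\Phi_i$ are tight at $(p,q^*)$ for some minimizer $(q^*,F^*)$ in \eqref{eq:rec}, then one of these functions is tight at $p$. The procedure uses $(2^{|L_j|}d(n+B))^{O(1)}$ arithmetic operations.
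\end{lemma}
\begin{proof}
Write $L=L_j$. Let $\Psi(p,q)=\prod_i\Phi_i(p,q)$ if $q:L\to V$ fixes the terminals, and $\Psi(p,q)=0$ otherwise. Multiplying out gives
\[
\Psi(p,q)=\sum_{s=1}^d\lambda_s(p)\psi_s(q),\qquad \psi_s(q)=\prod_{\mu\in L}\psi_{s,\mu}(q(\mu)),
\]
where $\lambda_s$ is a product of one-variable functions over the labels in $O_j\setminus\{j^-,j^+\}$. Since the $\Phi_i$ are sound, every $p(j^-),p(j^+)$-link $F$ containing $q(L)$ satisfies
\begin{equation}\label{eq:key}
w(F)+\ord\Psi(p,q)\ \ge\ m_j(p).
\end{equation}
If $p$ is optimal and equality holds, then $(q,F)$ is a minimizer in \eqref{eq:rec}, so $F$ is a path through $t_j$.

The procedure has three steps. The first two are run for each ordered pair of distinct nodes $u,v$.

\smallskip
\emph{Step 1: select positions.}
For $q:L\to V$, define
\[
\omega(q)=\sum_FW_{uv}[F]\,\tau^{2w(F)}\prod_{\mu\in L}\deg_F(q(\mu)),\qquad
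\bM(q)=\omega(q)\,\psi(q)\psi(q)^{\top}\in\cR^{d\times d}.
\]
For a partial map $q'$, let $\bM(q')$ be the sum of $\bM(q)$ over all its extensions $q$. The $(s,s')$ entry of $\bM(q')$ is $\cW_{uv}(f)$, where $f_\mu$ is $\psi_{s,\mu}\psi_{s',\mu}$, multiplied by the indicator function of $q'(\mu)$ if that is defined. So Lemma~\ref{lem:eval} computes $\bM(q')$, and likewise $\omega(q)$.

Start with the empty map and treat the labels one at a time. Extend each current map to the next label in all $n$ ways. Then use Lemma~\ref{lem:module} to keep at most $d^2$ of the new maps whose matrices generate the same module as all of them. We end with a set $\mathcal Q_{uv}$ of at most $d^2$ maps $L\to V$ such that $\bM(\emptyset)$ is an $\cR$-linear combination of their matrices.

\smallskip
\emph{Step 2: find paths.}
For each $q\in\mathcal Q_{uv}$, start from $G$ and scan the edges. Delete an edge whenever this leaves $\ord\omega(q)$, computed in the current subgraph, unchanged. If the remaining edges form a $u,v$-path $P$, record $(P,q)$.

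\smallskip
\emph{Step 3: select evaluation points.}
Let $(P_1,q_1),\dots,(P_\rho,q_\rho)$ be the records for all pairs, so $\rho\le n^2d^2$. If there are none, return nothing. Otherwise, interpolate polynomials $\chi_e(\xi)$ and $y_{\mu,a}(\xi)$ of degree less than $\rho$ such that, for $\xi=1,\dots,\rho$, they are the indicators of $e\in P_\xi$ and of $q_\xi(\mu)=a$, respectively. Define $h_{uv}(\xi)\in\cR^d$ by
\[
h_{uv}(\xi)_s=\cZ^{t_j}_{uv}(\chi(\xi),f),\qquad\text{where } f_\mu(a)=y_{\mu,a}(\xi)\,\psi_{s,\mu}(a).
\]
This is a polynomial in $\xi$ of degree at most $\Delta=\rho(B+|L|)$. Let $\cM_{uv}$ be the module generated by its values at $\xi=0,\dots,\Delta$. By interpolation, $\cM_{uv}$ contains $h_{uv}(\xi)$ for every $\xi\in\Q$.

We greedily build one set $\Xi$ of integers such that $h_{uv}(\Xi)$ generates $\cM_{uv}$ for all pairs simultaneously. Suppose that the image of $h_{uv}(\Xi)$ spans a proper subspace of $\cM_{uv}/\tau\cM_{uv}$. Take a nonzero linear form that vanishes on this subspace. Its composition with $h_{uv}$ is a nonzero polynomial of degree at most $\Delta$, so all but $\Delta$ values of $\xi$ enlarge the span. Hence some integer $\xi\in[0,n^2\Delta]$ enlarges the span for every unfinished pair. Find one by trial and add it to $\Xi$. By Lemma~\ref{lem:module}, we finish with $|\Xi|\le d$.

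For each $\xi\in\Xi$, return the function
\begin{equation}\label{eq:Phi}
\Phi_\xi(p)=\sum_{s}\lambda_s(p)\,h_{uv}(\xi)_s
=\sum_{q,F}Z^{t_j}_{uv}[F]\,\chi(\xi)^F\,\tau^{w(F)}\,\Psi(p,q)\prod_{\mu\in L}\deg_F(q(\mu))\,y_{\mu,q(\mu)}(\xi),
\end{equation}
where $u=p(j^-)$ and $v=p(j^+)$; the value is zero if $u=v$. Lemma~\ref{lem:eval} writes $\Phi_\xi$ with $2^{|L|+1}d$ terms. By Lemma~\ref{lem:series}(i) and \eqref{eq:key}, $\Phi_\xi$ is sound for every $\xi\in\Q$.

\smallskip
\emph{Tightness.}
Let $p$ be as in the statement, and put $u=p(j^-)$, $v=p(j^+)$, and $m=m_j(p)$. Consider
\[
\lambda(p)^{\top}\bM(\emptyset)\,\lambda(p)=\sum_{q,F}W_{uv}[F]\,\bigl(\tau^{w(F)}\Psi(p,q)\bigr)^2\prod_{\mu\in L}\deg_F(q(\mu)).
\]
By \eqref{eq:key}, every summand has order at least $2m$. In a summand of order exactly $2m$, $F$ is a path, so $W_{uv}[F]=1$ and the coefficient of $\tau^{2m}$ is positive. The pair $(q^*,F^*)$ gives such a summand. So the sum has order $2m$.

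By Step~1, some $q\in\mathcal Q_{uv}$ therefore satisfies $\ord\bigl(\omega(q)\Psi(p,q)^2\bigr)\le2m$. For this $q$, some link attains equality in \eqref{eq:key}. Thus the minimum-weight $u,v$-links containing $q(L)$ have weight $w_0=m-\ord\Psi(p,q)$, and they are all paths through $t_j$. They contribute positively to $\omega(q)$. So $\ord\omega(q)=2w_0$ in precisely those subgraphs that contain one of them, and Step~2 records one of them, say as record number $\xi_0$.

At $\xi=\xi_0$, the only nonzero summands in \eqref{eq:Phi} have this $q$, and have a link $F$ whose underlying graph is $P_{\xi_0}$. The lightest such link is $P_{\xi_0}$ itself, and its coefficient is nonzero by Lemma~\ref{lem:series}(ii). So $\ord\Phi_{\xi_0}(p)=m$. Finally, $h_{uv}(\xi_0)$ is an $\cR$-linear combination of the vectors $h_{uv}(\xi)$, $\xi\in\Xi$. Hence $\ord\Phi_\xi(p)\le m$ for some $\xi\in\Xi$, and this $\Phi_\xi$ is tight at $p$.
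\end{proof}

The complete algorithm is as follows. A minimum over an empty set is $\infty$.

\begin{center}
\begin{minipage}{0.92\textwidth}
\textbf{Algorithm} $\mathcal A(G,c,T)$\\
$\mathit{best}:=\infty$;\\
\textsc{For} each scheme:\\
\mbox{}\quad\textsc{For} each $j\ge1$, children before parents:\\
\mbox{}\quad\quad $\cF_j:=$ all outputs of \textsc{Extend}, over all choices of one $\Phi_i\in\cF_i$ for each child $i$ of $j$;\\
\mbox{}\quad\textsc{For} each edge $F_0$ and each $q:L_0\to V(F_0)$ that fixes the terminals:\\
\mbox{}\quad\quad $\mathit{best}:=\min\bigl\{\mathit{best},\ 2c(F_0)+\sum_{i\text{ child of }0}\ \min_{\Phi\in\cF_i}\ord\Phi(q)\bigr\}$;\\
\textsc{Output} $\mathit{best}/2$.
\end{minipage}
\end{center}

\begin{lemma}\label{lem:correct}
Algorithm $\mathcal A$ outputs $\opt$, which is $\infty$ for an infeasible instance.
\end{lemma}
\begin{proof}
All the functions are sound, so each finite candidate value is at least the weight of some realization. By Lemma~\ref{lem:scheme}, the output is at least $\opt$.

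Next, for each optimal $p:O_j\to V$, some member of $\cF_j$ is tight at $p$. To see this by induction, take a minimizer $(q^*,F^*)$ in \eqref{eq:rec}. The restrictions of $(p,q^*)$ to the children are optimal, so each $\cF_i$ has a member that is tight there, and Lemma~\ref{lem:extend} applies. Therefore the scheme, the edge $F_0$, and the positions of a realization of weight $2\,\opt$ give the candidate value $2\,\opt$.
\end{proof}

\begin{theorem}\label{thm:fpt}
The \ncs{} problem with node and edge costs in $\{0,1,\dots,U\}$ can be solved deterministically in time $k^{O(k)}(n+U)^{O(1)}$.
\end{theorem}
\begin{proof}
We bound the running time of $\mathcal A$ on one scheme. Let $n_j$ be the sum of $|L_i|+1$ over the subtree of $j$. By Lemma~\ref{lem:extend}, each member of $\cF_j$ has at most $2^{n_j}$ terms, and $|\cF_j|\le2^{n_j}\prod_{i\text{ child of }j}|\cF_i|$. There are at most $3k$ labels, and subtrees rooted at the same depth are disjoint. So
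\[
\log_2|\cF_j|\ \le\ \sum_{i\ge1}n_i\ \le\ 4k(1+\log_2k).
\]
Thus there are $k^{O(k)}$ calls to \textsc{Extend}. Each uses $2^{O(k)}(n+U)^{O(1)}$ arithmetic operations.

The numbers $\chi_e(\xi)$ and $y_{\mu,a}(\xi)$ are integers with $2^{O(k)}(n+U)^{O(1)}$ bits, regardless of the earlier numerical data. By \eqref{eq:W}, the absolute values of the coefficients of degree $D$ in $W_{uv}$ sum to at most $n^{O(D)}$. Each new stored value has degree at most one in each of the functions $\psi_{s,\mu}$. So, from one level of the tree to the next, the bit length grows by a factor $O(k)$ and an additive term $2^{O(k)}(n+U)^{O(1)}$. There are $O(\log k)$ levels, so all bit lengths are within the claimed bound.

To find an optimal subgraph, scan the edges and delete each one whose deletion leaves $\opt$ unchanged.
\end{proof}

\begin{corollary}\label{cor:fptas}
For non-negative rational costs and $0<\varepsilon\le1$, a $(1+\varepsilon)$-approximate solution of \ncs{} can be found deterministically in time $k^{O(k)}(n/\varepsilon)^{O(1)}$.
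\end{corollary}
\begin{proof}
We use standard rounding, as in \cite{BCGI22}. Guess the largest cost $\beta$ of a node or edge in an optimal solution, and delete all costlier nodes and edges. If $\beta=0$, any remaining solution is optimal. Otherwise, round all costs down to multiples of $\varepsilon\beta/(|V|+|E|)$ and apply Theorem~\ref{thm:fpt}. The total rounding error is at most $\varepsilon\beta\le\varepsilon\,\opt$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Exact algorithm for weighted \ncs}\label{sec:exact}

For large costs we use a combinatorial method. We show that each ear of an optimal solution can be recovered by shortest-path and flow computations, after guessing a number of nodes linear in the number of its labels. It is convenient to close the ear into a cycle.

In a graph with positive edge lengths $\ell$, call a cycle $C$ \emph{$X$-optimal} if it contains the node set $X$ and every other 2NC subgraph containing $X$ is strictly longer. Fix such a cycle, with $m=|X|\ge3$, and orient it. The components of $C-X$ are its \emph{strands}; there are at most $m$ of them. Two ears of $C$ \emph{cross} if their four ends are distinct and alternate around $C$.

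\begin{lemma}\label{lem:exchange}
Let $x$ precede $x'$ on a strand.
\begin{enumerate}
\item[(i)] Every ear of $C$ from $x$ to $x'$ is longer than $C[x,x']$.
\item[(ii)] Let $Q$ be an ear from $x$ to $y$, and $Q'$ an ear from $x'$ to $y'$, where $x,x',y,y'$ are distinct and in this cyclic order. Then $\ell(Q)+\ell(Q')>\ell(C[x,x'])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace $C[x,x']$ by the ear or ears. In (i) we get another cycle through $X$. In (ii) we get the union of the cycles $C[x',y']\cup Q'$ and $C[y,x]\cup Q$. They share $y$ and $y'$, so their union is 2NC by Lemma~\ref{lem:link}, and it contains $X$.
\end{proof}

Following \cite{ZX26}, a \emph{contact} is an ear $Q$ from a \emph{source} $x$ to a \emph{target} $y$ on a different strand, such that the strand of $x$ extends for length at least $\ell(Q)$ in both directions from $x$. Its \emph{interval} is the smallest subpath of that strand that extends this far in both directions. Two contacts are \emph{apart} if their intervals are disjoint and lie on the same strand. In that case, if their sources are $x$ and $x'$ in this order,
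\begin{equation}\label{eq:apart}
\ell(Q)+\ell(Q')<\ell(C[x,x']).
\end{equation}

\begin{lemma}\label{lem:cross}
\begin{enumerate}
\item[(i)] Contacts that are apart do not cross.
\item[(ii)] There are no contacts $Q_1,Q_2$ that are apart, and $R_1,R_2$ that are apart, such that the sources of the $Q_i$, the sources of the $R_i$, the targets of the $Q_i$, and the targets of the $R_i$ lie on four disjoint subpaths of $C$, in this cyclic order.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:apart} and Lemma~\ref{lem:exchange}(ii).

For (ii), let $Q_i$ go from $x_i$ to $y_i$ and let $R_i$ go from $u_i$ to $v_i$, with $x_1,x_2,u_1,u_2$ in this order. By \eqref{eq:apart}, the four ears have total length less than $\ell(C[x_1,x_2])+\ell(C[u_1,u_2])$.

Suppose that $Q_2$ and $R_1$ are disjoint. The cycles $C[u_2,v_2]\cup R_2$ and $C[y_1,x_1]\cup Q_1$ share $y_1$ and $v_2$. Add to their union the path $Q_2\cup C[x_2,u_1]\cup R_1$ from $y_2$ to $v_1$. By Lemma~\ref{lem:link}, the result is 2NC. It contains $X$ and is shorter than $C$, a contradiction.

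So $Q_2$ and $R_1$ share a node outside $C$. Exchange their final parts at this node, and remove any closed subwalks. This gives an ear from $x_2$ to $v_1$ and an ear from $u_1$ to $y_2$, of total length at most $\ell(Q_2)+\ell(R_1)$. Apply Lemma~\ref{lem:exchange}(ii) to $Q_1$ and the first new ear, and also to the second new ear and $R_2$. The sum of the two inequalities contradicts the bound on the total length.
\end{proof}

We need one result on generalized Davenport--Schinzel sequences.

\begin{proposition}[Adamec, Klazar, and Valtr \cite{AKV92}]\label{prop:ds}
Consider a sequence over $m$ symbols in which adjacent entries are distinct. If it has no subsequence of the form $aaabbbaaabbb$ with $a\ne b$, then its length is $O(m)$.
\end{proposition}

Given a set $M\supseteq X$ of \emph{marked} nodes of $C$, call the components of $C-M$ \emph{runs}. A contact \emph{survives} if its interval and its target avoid $M$.

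\begin{lemma}\label{lem:groups}
There are a set $M\supseteq X$ of $O(m)$ marked nodes and $O(m)$ pairwise disjoint groups with the following properties. Each group is a subpath of a strand, or the union of two subpaths of different strands. Each run lies in a group. The two ends of each surviving contact lie in the same group.
\end{lemma}
\begin{proof}
Number the strands in their order along $C$. On each strand, greedily choose a \emph{chain} of contacts $e_1,e_2,\dots$ with sources on that strand. Among the contacts whose intervals lie entirely after those already chosen, $e_s$ is one whose interval ends earliest. Let $z_s$ be the last node of its interval. Every contact from this strand has some $z_s$ in its interval. Write $i\to j$ if the chain of strand $i$ has a target on strand $j$, and let $N$ be the number of such pairs.

\smallskip
\emph{We have $N=O(m)$.}
By Lemma~\ref{lem:cross}(ii), there are no indices
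\begin{equation}\label{eq:pattern}
i<i'<j_1<j_2<j_1'<j_2'\qquad\text{with}\qquad i\to j_1,\quad i\to j_2,\quad i'\to j_1',\quad i'\to j_2'.
\end{equation}
Form a sequence with one block for each strand $j$, in order. Block $j$ consists of the symbol $j$, followed by all $i<j$ with $i\to j$. Adjacent entries are distinct, and each symbol occurs at most once per block. Suppose that $aaabbbaaabbb$ is a subsequence. If $a<b$, the fourth and fifth $a$ and the last two $b$'s give \eqref{eq:pattern} with $(i,i')=(a,b)$. If $b<a$, the first two $b$'s and the last two $a$'s give it with $(i,i')=(b,a)$. So Proposition~\ref{prop:ds} shows that there are $O(m)$ pairs $i\to j$ with $i<j$. Reversing the orientation gives the same bound for $i>j$.

\smallskip
\emph{First marks.}
Mark $X$. By Lemma~\ref{lem:cross}(i), the targets of a chain move monotonically around $C$. So, if $i\to j$, the members of the chain of $i$ with targets on $j$ are consecutive, say $e_a,\dots,e_b$. Mark $z_a$ and $z_b$, and also $z_{b-1}$ if $b>a$. The interval of a surviving contact from strand $i$ contains an unmarked $z_s$. It therefore lies strictly between $z_a$ and $z_{b-1}$ for one such range. The contact is then apart from both $e_a$ and $e_b$, and lies between them, so its target is on strand $j$. Thus surviving contacts go from $i$ to $j$ only if $i\to j$.

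\smallskip
\emph{Second marks.}
For each pair $i\to j$, consider all contacts from strand $i$ to strand $j$. Take one whose interval ends earliest, and mark its target and the last node of its interval. Take one whose interval starts latest, and mark its target and the first node of its interval. Every surviving contact $e$ from $i$ to $j$ is apart from these two contacts, which we call its \emph{companions}. The source of $e$ lies strictly between their sources. By Lemma~\ref{lem:cross}(i), and because their targets are marked, the target of $e$ lies strictly between their targets.

Suppose that surviving contacts $e$ and $f$ join the strands $\{i,j\}$ and $\{i,h\}$, in either direction, where $j\ne h$. We claim that they do not cross. If they do, pair $e$ with the companion whose end on strand $i$ lies on the side away from the end of $f$. Pair $f$ with a companion in the same way. These two pairs, in one order or the other, contradict Lemma~\ref{lem:cross}(ii).

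\smallskip
\emph{Groups.}
For each pair of strands $\{i,j\}$ joined by surviving contacts, let $I_{ij}$ be the smallest subpath of strand $i$ containing all their ends on $i$, and define $I_{ji}$ likewise. Let $i,j,h$ be in cyclic order. By the claim, every node of $I_{ih}$ precedes or equals every node of $I_{ij}$. So all these subpaths have disjoint interiors. Mark their ends. For each pair $\{i,j\}$, the interiors of $I_{ij}$ and $I_{ji}$ together form a group, unless both are empty. Each remaining run is a group by itself. A contact that still survives has both ends in the group of its pair of strands. In total, $|M|\le m+3N+4N+4N=O(m)$.
\end{proof}

\begin{lemma}\label{lem:list}
Given a graph $G$ with positive lengths and an integer $m\ge3$, we can list in time $n^{O(m)}$ a family of cycles that contains every $X$-optimal cycle with $|X|=m$.
\end{lemma}
\begin{proof}
Let $C$ be $X$-optimal, take $M$ and the groups from Lemma~\ref{lem:groups}, and let $A$ be the node set of one group. In $G-M$, let $d_A$ be the distance to the ends of the runs inside $A$, and let $d_{\bar A}$ be the distance to the ends of all other runs. Put
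\[
U_A=(A\cap M)\cup\{z\notin M: d_A(z)<d_{\bar A}(z)\}.
\]
We show that $U_A\cap V(C)=A$. This is the Voronoi argument of \cite[Lemma~2]{ZX26}.

Let $a\in A\setminus M$. Then $d_A(a)$ is finite, so we may assume that $d_{\bar A}(a)$ is finite too. Take a shortest path in $G-M$ to $a$ from the ends of the other runs. Let $x$ be its first node in $A$, and let $y$ be its last node on $C$ before $x$. Its part $Q$ between $x$ and $y$ is an ear joining different runs. This ear is longer than the part of the run of $x$ from $x$ to the nearer end. If $x$ and $y$ are on the same strand, this follows from Lemma~\ref{lem:exchange}(i). If they are not, it holds because $Q$ would otherwise be a surviving contact between different groups. Hence $d_A(a)<d_{\bar A}(a)$. The same argument gives the reverse inequality for unmarked nodes of $C$ outside $A$.

If the group is a single path, replacing it by any path in $G[U_A]$ with the same ends gives a cycle through $X$. So the group is the unique shortest such path. Now let the group be $C[a,a']\cup C[b,b']$. Replace it by any two node-disjoint paths in $G[U_A]$ from $\{a,b'\}$ to $\{a',b\}$. Both ways of pairing the ends give a single cycle through $X$. So the group is the unique shortest such pair of paths, and a min-cost flow computation finds it.

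We therefore enumerate $M$, the ends of the runs, the assignment of these nodes to groups, the ends of the paths of each group, and the $O(m)$ edges of $C$ outside the groups. There are $n^{O(m)}$ choices. For each one, we compute the sets $U_A$ and the paths, and we list their union with the guessed edges if it is a cycle.
\end{proof}

\begin{theorem}\label{thm:exact}
The \ncs{} problem with non-negative rational node and edge costs can be solved exactly and deterministically in time $n^{O(k)}$ times a polynomial in the bit length of the costs.
\end{theorem}
\begin{proof}
Clear denominators and normalize as in Section~\ref{sec:prelims}. Then multiply all costs by $2^{|E|+2}$, and add $2^{i-1}$ to the cost of the $i$-th edge. Solutions that are optimal afterwards were optimal before, and distinct edge sets now have distinct lengths $\ell$.

Take a realization of weight $2\,\opt$. By Lemma~\ref{lem:scheme}, its union is an optimal solution, and each $F_j$, $j\ge1$, is a path, say from $u_j$ to $v_j$. Replacing $F_j$ by any $u_j,v_j$-link containing $p(L_j)$ gives another realization. So $F_j$ is the unique shortest subgraph of $G$ that is such a link.

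Add a new node $o$, joined to $u_j$ and $v_j$ by edges of length one, and put $X_j=p(L_j)\cup\{u_j,v_j,o\}$. Deleting $o$ from a 2NC subgraph containing $X_j$ leaves a $u_j,v_j$-link. Hence the cycle formed by $F_j$ and $o$ is $X_j$-optimal, and Lemma~\ref{lem:list} lists it.

The algorithm enumerates $F_0$, $r$, the pairs $u_j,v_j$, the sizes $|X_j|$, and one listed cycle for each $j$. It deletes the new nodes, forms the union, and returns the cheapest feasible union. Since $\sum_j|X_j|\le6k$, there are $n^{O(k)}$ combinations.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Algorithms and hardness for \ecs{} and \fst}\label{sec:fst}

In this section $G$ may have parallel edges, and only edges have costs.

\begin{corollary}\label{cor:ecs}
Theorem~\ref{thm:fpt}, Corollary~\ref{cor:fptas}, and Theorem~\ref{thm:exact} hold for \ecs{} with edge costs.
\end{corollary}
\begin{proof}
We use a standard reduction. Keep the two cheapest edges of each parallel class. Replace each node $v$ by a clique of zero-cost edges on $v$ and new nodes $(v,e)$, one for each edge $e$ at $v$. Replace each edge $e=uv$ by an edge of the same cost between $(u,e)$ and $(v,e)$.

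Given a 2EC subgraph $H$ containing $T$, take the subgraph induced by $V(H)$ and the nodes $(v,e)$ with $e\in E(H)$. It has the same cost. It is 2NC, because deleting a node leaves each clique connected and destroys at most one edge of $H$. Conversely, a 2NC subgraph containing $T$ is 2EC, and it remains so when the nodes of each clique are identified.
\end{proof}

\begin{corollary}\label{cor:fst}
The weighted \fst{} problem can be solved exactly and deterministically in time $n^{O(k)}$ times a polynomial in the bit length of the input.
\end{corollary}
\begin{proof}
We follow the plan of \cite[Section~5]{BCGI22}. Call a \emph{step} from $a$ to $b$ either a safe edge $ab$ or a cheapest 2EC subgraph containing $a$ and $b$. A cheapest sequence of steps between any two nodes can be found in polynomial time.

Take an inclusion-minimal optimal solution. Its bridges are safe. Deleting them leaves pieces that are single nodes or 2EC, and the bridges join these pieces into a tree whose leaves contain terminals. At most $2k$ pieces contain a terminal or meet at least three bridges. For each of these pieces, let $X_i$ be the set of its terminals and of its nodes that are ends of bridges. Then $\sum_i|X_i|=O(k)$. The rest of the solution consists of fewer than $2k$ chains of bridges and pieces. Each chain joins two nodes of $\bigcup_iX_i$, and costs at least as much as a cheapest sequence of steps between them.

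Guess the sets $X_i$ and the ends of the chains. For each $X_i$ with at least two nodes, take a cheapest 2EC subgraph containing it, using Corollary~\ref{cor:ecs}. For each chain, take a cheapest sequence of steps. For the correct guess, the union is connected, contains $T$, has every unsafe edge on a cycle, and costs at most $\opt$. Return the cheapest feasible union.
\end{proof}

Finally, Theorem~\ref{thm:fpt} does not extend to \fst{} unless $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{proposition}\label{prop:hard}
Unweighted \fst{} is W[1]-hard with parameter $k$.
\end{proposition}
\begin{proof}
We reduce from the problem of deciding whether a simple graph $G_0$ has a clique of size $h\ge4$. Let $\Lambda$ be the graph obtained from $K_h$ by replacing each node with a cycle of length $h-1$, with one original edge at each node of the cycle. It is cubic and 2EC, and it has $k=3h(h-1)/2$ edges. For an edge $\gamma=xy$ of $\Lambda$, call a pair $(a,b)$ of nodes of $G_0$ \emph{allowed} if $\gamma$ is a cycle edge and $a=b$, or if $\gamma$ is an original edge and $ab\in E(G_0)$. The clique exists if and only if some map $V(\Lambda)\to V(G_0)$ gives every edge an allowed pair.

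Create a node $(x,a)$ for each $x\in V(\Lambda)$ and $a\in V(G_0)$. Create a terminal $t_\gamma$ for each edge $\gamma=xy$ of $\Lambda$. For each pair $(a,b)$ allowed for $\gamma$, create a node $(\gamma,a,b)$. Join it to $(x,a)$ and $(y,b)$ by unsafe edges, and to $t_\gamma$ by a new path of $D=2k+1$ safe edges. The budget is $kD+2k$ edges.

A map as above gives a subdivision of $\Lambda$ with $k$ pendant safe paths. This is a feasible solution within the budget.

Conversely, consider a feasible solution within the budget. It contains a complete safe path from each terminal, and the budget permits only one per terminal. This selects one node $(\gamma,a,b)$ for each $\gamma$. The two unsafe edges at this node form a cut of the solution separating $t_\gamma$ from the other terminals, so both are used. This exhausts the budget. No node $(x,a)$ has degree one in the solution, since its edge would be an unsafe bridge. For each $x$, the degrees of the nodes $(x,a)$ sum to three. Hence exactly one of them is used, and this defines the required map.
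\end{proof}

%%%%%%%%%%%%%%%%%%%%
\end{document}
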